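\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Heat-kernel exponents on transitive graphs]{Heat-kernel exponents for random walk among heavy-tailed random conductances on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the discrete-time random walk among i.i.d.\ conductances in $(0,1]$, with lower tail exponent $\gamma>0$, on an arbitrary transient vertex-transitive graph. Let $d\le\infty$ be the growth degree of the graph, and let $\kappa$ be the least edge boundary of a finite connected set with at least two vertices. We prove that the quenched return probability decays with exponent $\min\{d/2,\,2+2\kappa\gamma(1-2/d)\}$, and the largest transition probability with exponent $\min\{d/2,\,1+\kappa\gamma(1-2/d)\}$. In particular, on every transitive graph of superpolynomial growth the return exponent is $2+2\kappa\gamma$, whatever the large-scale geometry. On nonamenable graphs and on graphs of polynomial growth we also find the order of magnitude. Finally, we extend the universal upper bounds of Berger, Biskup, Hoffman and Kozma to all bounded-degree graphs of isoperimetric dimension above two.

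\medskip\noindent
\textit{\textbf{keywords}}: Random walk, Random conductances, Heat kernel, Transitive graphs, Isoperimetry, Percolation.
\end{abstract}

\maketitle

\section{\textbf{Introduction and results}}

This paper determines the rate of decay of the quenched heat kernel for random walk among polynomial lower tail conductances on every transient vertex-transitive graph. The rate depends on the graph only through two numbers, one global and one local.

Let $G=(V,E)$ be an infinite connected simple graph with degrees at most $\Delta$, and fix $o\in V$. Under $\Q$, the conductances $(\omega_b)_{b\in E}$ are i.i.d.\ with values in $(0,1]$. The walk $X$ has transition matrix
\[
P_\omega(x,y)=\frac{\omega_{xy}}{\pi(x)},\qquad \pi(x)=\sum_{y\sim x}\omega_{xy}.
\]
We measure the lower tail by
\begin{equation}\label{gamma}
F(s)=\Q(\omega_b\le s),\qquad \gamma=\liminf_{s\downarrow0}\frac{\log F(s)}{\log s}\in[0,\infty].
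\end{equation}

On $\Z^d$, the heat kernel obeys Gaussian bounds when the conductances are uniformly elliptic, by Delmotte \cite{Del}. It also has the standard decay $n^{-d/2}$ on supercritical percolation clusters, by Mathieu and Remy \cite{MR} and Barlow \cite{Bar}. Small positive conductances create traps, and Fontes and Mathieu \cite{FM} showed that traps can slow down the annealed decay. For the quenched kernel, Berger, Biskup, Hoffman and Kozma \cite{BBHK} proved that $P^{2n}_\omega(o,o)$ is always $O(n^{-d/2})$ for $d=2,3$, $O(n^{-2}\log n)$ for $d=4$, and $o(n^{-2})$ for $d\ge5$. Laws with extremely heavy tails come close to the last two bounds; see \cite{BBHK,BiBo,BLRV}.

Our starting point is the work of Boukhadra \cite{B1}, who showed that both behaviors occur among the power laws $F(s)\sim s^\gamma$. For $d\ge5$, the decay exponent tends to $2$ as $\gamma\to0$ and to $d/2$ as $\gamma\to\infty$. This raised the problem of finding the exponent for each $\gamma$, and the critical value of $\gamma$. The standard exponent was later obtained for $\gamma>d/2$ in \cite{B2}, and for $\gamma>d/(8d-4)$ by Boukhadra, Kumagai and Mathieu \cite{BKM}. The anomalous lower bound was improved in \cite{B3} to $n^{-2-(d-1)(4d-2)\gamma-o(1)}$ for small $\gamma$. The preprint \cite{B4} is discussed in Remark \ref{rem}.

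These works rely on Euclidean geometry, through union bounds over boxes, diffusive estimates or the invariance principle. For percolation on general graphs, much is known about anchored isoperimetry; see \cite{CP} and the recent \cite{DLRSV}. Such inequalities do not see the depth of the traps, and we know of no published determination of the return exponent for heavy-tailed conductances in this generality.

Let $B_r$ be the ball of radius $r$ around $o$, and let $\partial S$ be the edge boundary of $S\subset V$. If $G$ is transitive, then by the Gromov--Trofimov theory (see \cite{TT}) either $|B_r|\asymp r^d$ for an integer $d$, or $|B_r|$ grows faster than every power of $r$, in which case we put $d=\infty$. The graph is transient exactly when $d\ge3$. Set
\begin{equation}\label{kappa}
\theta=1-\frac2d,\qquad
\kappa=\min\{|\partial S|:\ S\text{ finite and connected},\ |S|\ge2\}.
\end{equation}
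Our first result gives the exponents.

\begin{theorem}\label{th1}
Let $G$ be a transient vertex-transitive graph with growth degree $d\le\infty$. For every conductance law on $(0,1]$ we have, $\Q$-a.s.,
\begin{align}
\limsup_{n\to\infty}\frac{\log P^{2n}_\omega(o,o)}{\log n}&=-\min\Big\{\frac d2,\ 2+2\kappa\gamma\theta\Big\},\label{ret}\\
\limsup_{n\to\infty}\frac{\log\sup_xP^{n}_\omega(o,x)}{\log n}&=-\min\Big\{\frac d2,\ 1+\kappa\gamma\theta\Big\}.\label{sup}
\end{align}
If $\gamma>0$ and the lower limit in \eqref{gamma} is a limit, then both upper limits are limits.
\end{theorem}

\begin{remark}\label{rem}
(1) If the growth is superpolynomial, the return exponent is $2+2\kappa\gamma$. This covers trees, hyperbolic graphs, lamplighter groups, groups of intermediate growth and nonunimodular graphs. Simple random walk has very different return probabilities on these graphs, but the differences do not affect \eqref{ret}. On the $\Delta$-regular tree the exponent is $2+4(\Delta-1)\gamma$.

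(2) If $5\le d<\infty$, the critical value for the return probability is
\[
\gamma_c=\frac{d(d-4)}{4\kappa(d-2)}.
\]
For \eqref{sup} it is $d/(2\kappa)$, already from $d=3$ on. On $\Z^d$ we have $\kappa=4d-2$, so the second value is the threshold of \cite{BKM} and the first is strictly smaller.

(3) The preprint \cite{B4} states that on $\Z^d$ the return exponent is $2+(4d-2)\gamma$ for small $\gamma$. For $d\ge5$ its upper bound is consistent with \eqref{ret}, but its lower bound is not. In the proof of that lower bound, the trapping edges depend on the trajectory, yet they are treated as fixed edges when reversibility and the Cauchy--Schwarz inequality are applied.
\end{remark}

Our second result removes the subpolynomial errors.

\begin{theorem}\label{th2}
Let $G$ be as in Theorem \ref{th1}.
\begin{enumerate}
\item If $d<\infty$ and $2+2\kappa\gamma\theta>d/2$, then $\Q$-a.s.\ the sequence $n^{d/2}P^{2n}_\omega(o,o)$, $n\ge1$, is bounded away from $0$ and $\infty$.
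\item Let $F(s)\asymp s^\gamma$ as $s\downarrow0$, with $0<\gamma<\infty$. Suppose that $G$ is nonamenable, or that $d<\infty$ and $2+2\kappa\gamma\theta\le d/2$. Then the variables $n^{2+2\kappa\gamma\theta}P^{2n}_\omega(o,o)$, $n\ge1$, and their reciprocals are tight under $\Q$.
\end{enumerate}
\end{theorem}

The proofs use no symmetry. Write $\overline S$ for the union of $S$ and its neighbors. For $d\in(2,\infty]$, consider the condition
\begin{equation}
|\partial S|\ge c|S|^{1-1/d}\quad\text{for all finite }S\subset V. \tag{$\mathrm I_d$}
\end{equation}
Thus $(\mathrm I_\infty)$ is nonamenability. We say that $G$ \emph{has dimension} $d<\infty$ if $(\mathrm I_d)$ holds and $|B_r|\le Cr^d$ for $r\ge1$. It has dimension $\infty$ if $(\mathrm I_d)$ holds for all finite $d$. We call $G$ \emph{repetitive} if, for some $r_0$, every ball of radius $r_0$ contains $\overline S$ for a set $S$ attaining the minimum in \eqref{kappa}. A transient transitive graph is repetitive, and it has dimension equal to its growth degree by the Coulhon--Saloff-Coste inequality for transitive graphs (see \cite{LMS,LP}).

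\begin{theorem}\label{th3}
Let $G$ be any infinite connected graph of bounded degree.
\begin{enumerate}
\item If $(\mathrm I_d)$ holds for some $d>2$, then for every conductance law on $(0,1]$, $\Q$-a.s.,
\[
P^{2n}_\omega(o,o)=\begin{cases}O(n^{-d/2}),&d<4,\\ O(n^{-2}\log n),&d=4,\\ o(n^{-2}),&d>4.\end{cases}
\]
\item If $G$ is repetitive and has dimension $d\in(2,\infty]$, the conclusions of Theorems \ref{th1} and \ref{th2} hold.
\end{enumerate}
\end{theorem}

We do not treat laws with an atom at zero or with unbounded support.

The formulas have a short explanation. Traps that hold the walk for time $n$ occupy a fraction $q=n^{-\kappa\gamma}$ of the graph. About $t^{-1/\theta}$ vertices are hit with probability at least $t$, so the most accessible trap is reached with probability about $q^\theta$. Entering it costs $1/n$, which gives \eqref{sup}. By reversibility the way back costs the same, which gives \eqref{ret}. Accordingly, we replace boxes by level sets of the quenched Green function. These are estimated in Section \ref{s2}. The anomalous lower bounds are proved in Section \ref{s3}, and the remaining bounds in Section \ref{s4}.

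Below, $P^\omega_x$ and $E^\omega_x$ refer to the quenched law of $X$, and $\E$ is expectation under $\Q$. The constants $c,C$ may change from line to line and are uniform over vertices; $C(\omega)$ denotes an a.s.\ finite random constant. The scalar product and norm are those of $\ell^2(\pi)$, and $\EE(f,f')=\langle(I-P_\omega)f,f'\rangle$, so that $\EE(f):=\EE(f,f)=\sum_b\omega_b|\nabla f(b)|^2$. An edge \emph{touches} $S$ if it has an endpoint in $S$. Finally,
\[
u_k(y)=\frac{P^k_\omega(o,y)}{\pi(y)},\qquad g(x,y)=\sum_{k\ge0}\frac{P^k_\omega(x,y)}{\pi(y)},\qquad g(y)=g(o,y).
\]
Recall that $g(x,y)=g(y,x)=P^\omega_x(X\text{ hits }y)\,g(y,y)$, that $\langle u_k,u_l\rangle=P^{k+l}_\omega(o,o)/\pi(o)$, and that $P^{2n}_\omega(o,o)$ is nonincreasing in $n$. The last two facts also hold for the walk killed outside a set.

\section{\textbf{Universal heat-kernel decay}}\label{s2}

This section proves Theorem \ref{th3}(1). We assume $(\mathrm I_d)$ for some $d\in(2,\infty]$ and put $\theta=1-2/d$. A Peierls estimate of the kind used in \cite{CP} shows that large connected sets have many boundary edges with conductance of order one. We then apply this to the level sets of $g$.

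Call a finite connected set $H$ \emph{full} if all components of $V\setminus H$ are infinite. Its boundary is then a minimal cutset separating any $x\in H$ from infinity, and $H$ is determined by $\partial H$ and $x$. If $S$ is finite and connected, adding the finite components of $V\setminus S$ gives a full set $\widehat S$ with $\partial\widehat S\subset\partial S$.

We use the following theorem of Easo, Severo and Tassion \cite{EST}. If a graph is uniformly transient, that is, the effective resistance from a vertex to infinity is bounded uniformly in the vertex, then the number of minimal edge cutsets of size $k$ separating a given vertex from infinity is at most exponential in $k$, uniformly in the vertex. Condition $(\mathrm I_d)$ with $d>2$ implies uniform transience, by Varopoulos' heat-kernel bound (see \cite{LP}). So there is $A\ge2$ such that
\begin{equation}\label{cut}
\#\{H\text{ full}:\ x\in H,\ |\partial H|=k\}\le A^k\qquad(x\in V,\ k\ge1).
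\end{equation}
By $(\mathrm I_d)$, each of these sets has $|H|\le Ck^2$.

Put $\delta=(4A^2)^{-2}$ and fix $\xi\in(0,1)$ with $F(\xi)\le\delta/2$. An edge is \emph{weak} if $\omega_b\le\xi$, and \emph{strong} otherwise. A \emph{defect} is a full set at least half of whose boundary edges are weak. Let $R(x)$ be the supremum of the sizes of the defects containing $x$, with $R(x)=0$ if there is none. A full set with $k$ boundary edges is a defect with probability at most $2^k\delta^{k/2}=(2A^2)^{-k}$. Hence
\begin{equation}\label{tail}
\Q(R(x)>L)\le\sum_{H\ni x,\ |H|>L}\Q(H\text{ is a defect})\le Ce^{-c\sqrt L}.
\end{equation}
This computation is valid for every law $\Q'$ on environments such that
\begin{equation}\label{dom}
\Q'(\omega_b\le s\text{ for all }b\in E')\le(2F(s))^{|E'|}\qquad(s>0,\ E'\subset E\text{ finite}).
\end{equation}

The next lemma is deterministic. Its proof is a known level-set argument; see Lyons, Morris and Schramm \cite{LMS} and Delmotte and Rau \cite{DR}.

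\begin{lemma}\label{green}
Let $R(x)<\infty$. Then
\begin{equation}\label{level}
\#\{y:g(x,y)>t\}\le R(x)+Ct^{-1/\theta}\qquad(t>0).
\end{equation}
If $b_1,b_2,\dots$ are the edges of an infinite self-avoiding path from $x$, then
\begin{equation}\label{diag}
g(x,x)\le1+\sum_{i\le R(x)+C}\omega_{b_i}^{-1}.
\end{equation}
If $d<\infty$, then for every finite $S$,
\begin{equation}\label{occ}
\sum_{y\in S}g(x,y)\le R(x)g(x,x)+C|S|^{2/d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the analogue of $g(x,\cdot)$ for the walk killed outside a finite set $U\ni x$, and put $S_t=\{f>t\}$ for $t\ge0$. If $S_t$ is nonempty, it is connected and contains $x$, by the maximum principle. Summing $\pi(I-P_\omega)f$ over $S_t$ then gives
\begin{equation}\label{flux}
\sum_{b\in\partial S_t}\omega_b|\nabla f(b)|=1.
\end{equation}

Suppose that $|S_t|>R(x)$. Then $\widehat{S_t}$ is not a defect, so $\partial S_t$ contains at least $k=c|S_t|^{1-1/d}$ strong edges. By \eqref{flux}, at least $k/2$ of them have $|\nabla f|\le2/(\xi k)$. Thus, if $t'=t-2/(\xi k)$ is nonnegative, then $|S_{t'}|\ge|S_t|+k/(2\Delta)$.

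Repeat this step until the level becomes negative, which must happen because $U$ is finite. The successive sizes $N_0=|S_t|,N_1,\dots$ satisfy $N_{j+1}\ge N_j+cN_j^{1-1/d}$. At most $C(2^iN_0)^{1/d}$ of them lie in $[2^iN_0,2^{i+1}N_0)$. Therefore
\[
t\le C\sum_jN_j^{-1+1/d}\le C\sum_{i\ge0}(2^iN_0)^{-\theta}\le C|S_t|^{-\theta}.
\]
Letting $U\uparrow V$ proves \eqref{level}, and in particular transience.

Every edge with $\nabla f(b)\ne0$ belongs to some $\partial S_t$. So \eqref{flux} gives, in the limit, $|\nabla g(x,\cdot)(b)|\le1/\omega_b$ for all $b$. By \eqref{level}, a self-avoiding path from $x$ reaches $\{g(x,\cdot)\le1\}$ within $R(x)+C$ steps. This proves \eqref{diag}. For \eqref{occ}, integrate $\min\{|S|,R(x)+Ct^{-1/\theta}\}$ over $0<t<g(x,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(1)]
If $d>4$, then $1/\theta<2$, and \eqref{level} gives
\[
\sum_k(k+1)P^k_\omega(o,o)=\pi(o)\|g\|^2<\infty.
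\]
Monotonicity yields $P^{2n}_\omega(o,o)=o(n^{-2})$.

Let $d\le4$ and $v=n^{-1}\sum_{k<n}u_k$. At least half of the pairs $k,l<n$ have even sum, so $P^{2n}_\omega(o,o)\le2\pi(o)\|v\|^2$. Also $v\le g/n$ and $\sum_yv(y)\pi(y)=1$. With $t=n^{1-d/2}$, it follows that
\[
\|v\|^2\le\frac tn+\frac{\Delta}{n^2}\sum_{y:\,g(y)>t}g(y)^2.
\]
By \eqref{level}, the last sum is $O(t^{2-1/\theta})=O(n^{2-d/2})$ if $d<4$, and $O(\log n)$ if $d=4$.
\end{proof}

\section{\textbf{Anomalous heat-kernel decay}}\label{s3}

In this section $G$ is repetitive and has dimension $d\in(2,\infty]$. We prove the lower bounds produced by traps. As in \cite{B1}, it is enough to lead the walk into a trap, because reversibility gives
\begin{equation}\label{square}
P^{2n}_\omega(o,o)=\pi(o)\sum_x\frac{P^n_\omega(o,x)^2}{\pi(x)}\ge\frac{\pi(o)}\Delta\,\sup_xP^n_\omega(o,x)^2.
\end{equation}
We also borrow from \cite{B1} the idea of looking for traps among unexplored edges. There the exploration follows a trajectory. Here it follows the quenched hitting probabilities, so the trap that it finds depends only on the environment.

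Choose a maximal set of centers at mutual distance greater than $2r_0$. Assign each vertex to its nearest center, breaking ties by a fixed enumeration. This partitions $V$ into connected \emph{cells}, each containing a ball of radius $r_0$, with sizes bounded by some $\ell$. In each cell $\Lambda$, fix a set $S_\Lambda$ attaining the minimum in \eqref{kappa} with $\overline{S_\Lambda}\subset\Lambda$. The \emph{inner} edges of $\Lambda$ are those with both endpoints in $\Lambda$.

Let $n$ be large, and let $a$ and $q$ satisfy
\begin{equation}\label{aq}
0<a<1/n,\qquad0<q\le\Q(a<\omega_b\le1/n)^\kappa.
\end{equation}
Call $\Lambda$ a \emph{trap} if the edges of $\partial S_\Lambda$ have conductances in $(a,1/n]$ and all other inner edges are strong. This has probability at least $cq$.

From any vertex of a trap, the walk enters $S_\Lambda$ within $\ell$ steps with probability at least $ca$. Every vertex of $S_\Lambda$ has a strong edge, so the walk then stays in $S_\Lambda$ for $2n$ steps with probability at least $(1-\Delta/(\xi n))^{2n}\ge c$. Hence, for every trap $\Lambda$,
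\begin{equation}\label{enter}
\min_{n\le k\le2n}\ \sup_xP^k_\omega(o,x)\ge ca\,P^\omega_o(X\text{ hits $\Lambda$ by time }n-\ell).
\end{equation}

The first lemma gives the correct bound when $d=\infty$.

\begin{lemma}\label{explore}
For $M\ge1$, we have $\Q\big(\sup_xP^n_\omega(o,x)<caq/M\big)\le e^{-cM}$.
\end{lemma}

\begin{proof}
Let $U_0$ be the cell of $o$. Given a finite union of cells $U_j$, let $\tau_j$ be its exit time. Choose $z_j\in\overline{U_j}\setminus U_j$ maximizing $P^\omega_o(\tau_j\le n-\ell,\,X_{\tau_j}=z_j)$, with a fixed rule for ties. Let $U_{j+1}$ be the union of $U_j$ and the cell of $z_j$.

The choices up to that of $z_j$ involve only edges touching $U_j$, and no inner edge of the new cell touches $U_j$. So each new cell is a trap with conditional probability at least $cq$. With probability at least $1-e^{-cM}$, the cell of $z_j$ is therefore a trap for some $j<N:=\lceil M/q\rceil$.

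Fix such a $j$. If $P^\omega_o(\tau_j\le n-\ell)\ge1/2$, then $z_j$ is hit by time $n-\ell$ with probability at least $c/N$, and \eqref{enter} applies. Otherwise, with probability at least $1/2$, $X_n$ is within distance $\ell$ of $U_j$. There are at most $CN$ such vertices, so $\sup_xP^n_\omega(o,x)\ge c/N$.
\end{proof}

When $d<\infty$, many more vertices are hit with a given probability. We need the following deterministic converse of \eqref{level}.

\begin{lemma}\label{spread}
Let $d<\infty$. If $r$ is a large enough integer and $R(o)g(o,o)\le r$, then at least $cr^d$ vertices $y\in B_r$ satisfy $\sum_{k\le Cr^2}u_k(y)\ge cr^{2-d}$.
\end{lemma}

\begin{proof}
By \eqref{occ}, $\sum_kP^\omega_o(X_k\in B_r)\le Cr^2$. So there is $m\le Cr^2$ with $P^\omega_o(X_m\in B_r)\le1/2$. The function $f=\sum_{k<m}u_k$ satisfies $f\le g$ and
\begin{equation}\label{test}
\EE(f,\varphi)=\varphi(o)-E^\omega_o\varphi(X_m)
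\end{equation}
for finitely supported $\varphi$. Taking $\varphi=(r-\operatorname{dist}(o,\cdot))_+$, we get
\begin{equation}\label{L1}
r/2\le\sum_{b\subset B_r}\omega_b|\nabla f(b)|.
\end{equation}

Let $t=\eps r^{2-d}$ and $N=\#\{y\in B_r:f(y)>t\}$. Write $f=f\wedge t+\sum_{i\ge0}f_i$, where $f_i=(f-2^it)_+\wedge2^it$. Each term is a nonnegative, nondecreasing, $1$-Lipschitz function of $f$. Thus \eqref{test} gives $\EE(f_i)\le\EE(f,f_i)\le2^it$, and likewise $\EE(f\wedge t)\le t$.

The gradient of $f_i$ vanishes on edges not touching $\{f>2^it\}$, and $f_i=0$ if $2^it\ge g(o,o)$. By \eqref{L1}, the Cauchy--Schwarz inequality and \eqref{level},
\begin{align*}
r/2&\le C(r^dt)^{1/2}+C\sum_{i:\,2^it<g(o,o)}\Big(2^it\,\big[R(o)+\min\{N,(2^it)^{-1/\theta}\}\big]\Big)^{1/2}\\
&\le C\sqrt\eps\,r+C\sqrt r+CN^{1/d}.
\end{align*}
The last term comes from a sum that decays geometrically on both sides of $2^it=N^{-\theta}$. For small $\eps$ and large $r$ we obtain $N\ge cr^d$.
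\end{proof}

\begin{lemma}\label{plant}
Let $d<\infty$, $\gamma>0$, $M\ge1$ and $r=\lceil(M/q)^{1/d}\rceil$. If $M\le r^{(d-2)/2}$ and $Cr^2\le n$, then
\[
\Q\Big(\min_{n\le k\le2n}\ \sup_xP^k_\omega(o,x)<caq^\theta M^{-2}\Big)\le CM^{-c}.
\]
\end{lemma}

\begin{proof}
We may assume that $M$, and hence $r$, is large. Take $\rho=cq$, smaller than $1/2$ and than the probability that any given cell is a trap. The law of the inner edges of $\Lambda$ can be written as
\[
\Q_\Lambda=\rho\,\Q_\Lambda(\,\cdot\mid\text{trap})+(1-\rho)\Q'_\Lambda,
\]
where $\Q'_\Lambda$ is a probability measure with $\Q'_\Lambda\le2\Q_\Lambda$.

Sample $\omega'$ using the laws $\Q'_\Lambda$ in the cells and the original law on the remaining edges, all independently. Its law $\Q'$ satisfies \eqref{dom}. Next, mark each cell independently with probability $\rho$, and resample the inner edges of each marked cell from $\Q_\Lambda(\,\cdot\mid\text{trap})$. The resulting environment $\omega$ has law $\Q$. The walks in $\omega$ and $\omega'$ have the same law up to their first visit to a marked cell.

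Since $\gamma>0$, we have $F(s)\le Cs^c$. Use \eqref{diag} along a fixed path, together with \eqref{tail} for $L=(\log t)^3$. This gives
\[
\Q'(g(y,y)>t)\le Ct^{-c}\qquad(y\in V,\ t\ge1).
\]
Consequently, outside an event of probability $CM^{-c}$, Lemma \ref{spread} applies to $\omega'$ and, by Markov's inequality, at least half of the vertices that it provides have $g(y,y)\le M$. The walk in $\omega'$ hits each of these vertices by time $Cr^2$ with probability at least
\[
cr^{2-d}/M\ge cq^\theta M^{-2}.
\]

These vertices meet at least $cr^d$ cells. With probability at least $1-e^{-cM}$ one of these cells is marked; let $\Lambda$ be the first such cell in a fixed order. Given $\omega'$ and $\Lambda$, any other cell is marked with probability at most $\rho$. Consider the walk in $\omega'$ conditioned to hit $\Lambda$ by time $Cr^2$. The probability that it visits another marked cell first has conditional mean at most
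\[
Cr^2\rho\le CMr^{2-d}\le C/M.
\]
Outside a further event of probability $C/M$, this probability is therefore at most $1/2$. Then the walk in $\omega$ hits the trap $\Lambda$ by time $Cr^2$ with probability at least $cq^\theta M^{-2}$, and \eqref{enter} applies.
\end{proof}

We can now derive the anomalous lower bounds.

\begin{proposition}\label{lower}
Suppose that $\kappa\gamma<d/2$, or equivalently $1+\kappa\gamma\theta<d/2$. Then $\Q$-a.s.
\[
\limsup_{n\to\infty}\frac{\log\sup_xP^n_\omega(o,x)}{\log n}\ge-1-\kappa\gamma\theta.
\]
If $\gamma>0$ and \eqref{gamma} is a limit, this holds with $\liminf$. If $\gamma>0$ and $F(s)\asymp s^\gamma$, the variables $n^{-1-\kappa\gamma\theta}/\sup_xP^n_\omega(o,x)$ are tight.
\end{proposition}

\begin{proof}
We use Lemma \ref{explore} if $d=\infty$ or $\gamma=0$, and Lemma \ref{plant} otherwise. Fix a small $\eps>0$, and take $q=n^{-\kappa(\gamma+\eps)}$ and $M=n^\eps$. In the second case, the conditions of Lemma \ref{plant} hold for large $n$ because $0<\kappa\gamma<d/2$.

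Condition \eqref{aq} holds with $a=1/(2n)$ for infinitely many powers of two $n$. Otherwise, summing over dyadic intervals would give $F(s)\le Cs^{\gamma+\eps}$, contrary to \eqref{gamma}. The Borel--Cantelli lemma along this sequence, followed by $\eps\downarrow0$, proves the first claim.

If $\gamma>0$ and \eqref{gamma} is a limit, then \eqref{aq} holds with $a=n^{-1-\eps}$ for all large $n$. The bound of Lemma \ref{explore} is summable over all $n$. That of Lemma \ref{plant} is summable over powers of two, which is enough since it covers all times in $[n,2n]$. This proves the second claim.

If $F(s)\asymp s^\gamma$, then \eqref{aq} holds with $a=c/n$ and $q=c'n^{-\kappa\gamma}$ for suitable constants. The third claim follows by keeping $M$ fixed as $n\to\infty$, and then letting $M\to\infty$.
\end{proof}

\section{\textbf{Standard heat-kernel decay and the matching upper bounds}}\label{s4}

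We now prove the remaining estimates and complete the proofs of the theorems. The standard lower bound follows from Lemma \ref{spread}, without an invariance principle.

\begin{lemma}\label{standard}
If $G$ has dimension $d<\infty$, then $\Q$-a.s.\ both $P^{2n}_\omega(o,o)$ and $\sup_xP^n_\omega(o,x)$ are at least $C(\omega)^{-1}n^{-d/2}$.
\end{lemma}

\begin{proof}
By the law of large numbers, for large $r$ at most $C(F(\eps)+\eps)r^d$ vertices of $B_r$ have $\pi(y)\le\eps$. Taking $\eps$ small, we deduce from Lemma \ref{spread} that $\sum_{k\le Cr^2}P^\omega_o(X_k\in B_r)\ge cr^2$. Hence $P^\omega_o(X_k\in B_r)\ge c$ for some $k\ge cr^2$. By the identity in \eqref{square} and the Cauchy--Schwarz inequality, $P^{2k}_\omega(o,o)\ge c\pi(o)r^{-d}$. Monotonicity gives the first claim. The second follows, since $\sup_xP^{2n+1}_\omega(o,x)\ge P^{2n}_\omega(o,o)/\Delta$.
\end{proof}

The upper bounds have two ingredients. One is a count of the traps, weighted by the Green function. The other is a truncation argument in the spirit of Nash, which shows that nothing else slows the decay. For these we assume only $(\mathrm I_d)$, put $\theta=1-2/d$, and fix $\beta\in[0,\infty)$ such that
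\begin{equation}\label{beta}
F(s)^\kappa\le Cs^\beta\qquad(s>0).
\end{equation}
We may take $\beta=0$, any $\beta<\kappa\gamma$, or $\beta=\kappa\gamma$ when $F(s)\asymp s^\gamma$.

Following \cite{BBHK}, let $\CC$ be the set of vertices in infinite clusters of strong edges, and call the components of $V\setminus\CC$ \emph{holes}. If $S$ is a finite connected union of strong clusters, then $\partial S$ is entirely weak and $\widehat S$ is a defect. So a hole $H$ containing $x$ has $|H|\le R(x)$. In particular, a.s.\ every hole $H$ is finite and $\widehat H$ is a defect. By \eqref{diag},
\begin{equation}\label{gC}
g(y,y)\le C(1+R(y))\qquad(y\in\CC).
\end{equation}

For a hole $H$, let $\lambda_H$ be the minimum of $\EE(f)/\|f\|^2$ over nonzero $f$ supported in $H$. Let $s_H$ be the $\kappa$-th smallest conductance among the edges touching $H$, with $s_H=1$ if there are fewer than $\kappa$ such edges. The number $\kappa$ enters through the next lemma; compare the path arguments on $\Z^d$ in \cite{BKM,B4}.

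\begin{lemma}\label{gap}
For every hole, $\lambda_H\ge cs_H/|H|^2$.
\end{lemma}

\begin{proof}
Call an edge small if its conductance is less than $s_H$. Fewer than $\kappa$ small edges touch $H$. So no connected subset of $H$ with at least two vertices has only small boundary edges.

Let $f$ be supported in $H$, and let $x\in H$. If some edge at $x$ is not small, then $x$ is joined to $V\setminus H$ by a path of at most $|H|$ edges, none of them small. Thus $f(x)^2\le|H|\EE(f)/s_H$. If all edges at $x$ are small, then no neighbor of $x$ in $H$ has the same property, and
\[
\pi(x)f(x)^2\le2\EE(f)+2\sum_{y\sim x}f(y)^2\le C|H|\EE(f)/s_H.
\]
Now sum over $x\in H$.
\end{proof}

Fix an integer $m\ge1$. For $p>1/\theta$, define
\[
\Gamma_H=|H|^{2m+1}\max_Hg,\qquad Z_p(s)=\Big(\sum_{H\not\ni o,\ s_H\le s}\Gamma_H^p\Big)^{1/p},
\]
where the sum is over holes.

\begin{lemma}\label{count}
Under $(\mathrm I_d)$ with $d\in(2,\infty]$, we have $\E\sqrt{Z_p(s)}\le Cs^{\beta\theta/2}$ for all $s>0$. Moreover, for every $\eps>0$, a.s.\ $Z_p(s)\le s^{\beta\theta-\eps}$ for all small $s$.
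\end{lemma}

\begin{proof}
Let $h(S)$ be the quenched probability that the walk from $o$ hits $S$. Since $h(z)\le\Delta g(z)$ and $h\le1$, \eqref{level} and \eqref{tail} give
\begin{equation}\label{hit}
\sum_z\Q(h(z)>t)\le Ct^{-1/\theta}\qquad(t>0).
\end{equation}
We claim that
\begin{equation}\label{weak}
\E\,\#\{H\not\ni o:\ s_H\le s,\ \Gamma_H>t\}\le Cs^\beta t^{-1/\theta}.
\end{equation}

Consider a hole $H$ counted in \eqref{weak}. As $g$ is harmonic on $H$, some neighbor $y\in\CC$ of $H$ satisfies $\max_Hg\le g(y)=h(y)g(y,y)$. Let $H_1=\widehat H$. Let $H_2$ be a largest defect containing $y$, or $H_2=H_1$ if there is none. Then $H_2$ meets $\overline{H_1}$. Put $W=H_1\cup H_2$ and $k=\max\{|\partial H_1|,|\partial H_2|\}$, so that $|\overline W|\le Ck^2$. In view of \eqref{gC}, the following two events occur:
\begin{enumerate}
\item[(a)] $H_1$ and $H_2$ are defects and, if $s<1$, at least $\kappa$ edges touching $W$ have conductance at most $s$;
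\item[(b)] $h(\overline W)>ck^{-4m-4}\,t$.
\end{enumerate}
A given pair $(H_1,H_2)$ arises from at most $Ck^2$ holes.

Now fix a deterministic pair of full sets. Event (a) depends on the edges touching $W$. Event (b) depends on the edges touching $V\setminus\overline W$. These edge sets are disjoint, so the events are independent. Choosing the $\kappa$ edges, and then the weak edges in the larger boundary, shows that (a) has probability at most
\[
(Ck^2)^\kappa F(s)^\kappa\,2^k\delta^{k/2-\kappa}\le Ck^{C}s^\beta(2A^2)^{-k}.
\]
Event (b) has probability at most $\sum_{z\in\overline W}\Q(h(z)>ck^{-C}t)$. For given $z$ and $k$, \eqref{cut} allows at most $Ck^2A^{2k}$ pairs with $H_2\cap\overline{H_1}\ne\emptyset$ and $z\in\overline W$. Summing over $z$ with \eqref{hit}, we bound the left side of \eqref{weak} by $Cs^\beta t^{-1/\theta}\sum_kk^C2^{-k}$. This proves the claim.

Discard the event that some $\Gamma_H$ in $Z_p(s)$ exceeds $t$, and apply Markov's inequality to the sum of the terms with $\Gamma_H\le t$. By \eqref{weak},
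\[
\Q(Z_p(s)>t)\le Cs^\beta t^{-1/\theta}+Cs^\beta t^{-p}\int_0^tu^{p-1-1/\theta}\,du\le C(s^{\beta\theta}/t)^{1/\theta}.
\]
Since $1/\theta\ge1$, the moment bound follows. The last assertion follows from the Borel--Cantelli lemma along $s=2^{-j}$ and the monotonicity of $Z_p$.
\end{proof}

If the growth is exponential, the ball that the walk can reach may contain very large defects. The walk is nevertheless unlikely to find them. For large $N$, put
\[
L=(\log N)^3,\qquad D=\{x:R(x)\le L\}.
\]

\begin{lemma}\label{avoid}
Almost surely, for every $M$ and all large $N$, we have $o\in D$ and
\[
P^\omega_o(X_k\notin D\text{ for some }k\le N^2)\le N^{-M}.
\]
\end{lemma}

\begin{proof}
For a full set $H$, the quenched probability of hitting $\overline H$ by time $N^2$ is independent of the event that $H$ is a defect. By \eqref{tail}, the probability in the statement thus has mean at most
\[
\sum_z\E P^\omega_o(X\text{ hits $z$ by time }N^2)\sum_{|H|>L,\ z\in\overline H}\Q(H\text{ is a defect})\le CN^2e^{-c\sqrt L}.
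\]
Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

From now until the final proof, $d$ is finite and $N$ is so large that $o\in D$. Let $P_D=\1_DP_\omega\1_D$, and consider the resolvent
\[
T_n=\big(I+n(I-P_D)\big)^{-1}=\sum_{k\ge0}\frac1{n+1}\Big(\frac n{n+1}\Big)^kP_D^k.
\]
It runs the killed walk for a geometric time of mean $n$. By an \emph{average} we mean a function $v=\sum_ka_kP_D^ku_0$, where $(a_k)$ is a probability vector. An average satisfies $\sum_yv(y)\pi(y)\le1$. Moreover $T_nv$ is again an average, with weights at most $1/n$, so
\begin{equation}\label{gn}
T_nv\le g/n.
\end{equation}
The next lemma says that, above a suitable level, the holes empty separately, each at its own rate.

\begin{lemma}\label{step}
Let $v$ be an average, $\sigma>0$ and $w_j=(T_n^jv-\sigma)_+$. Then $\|w_j\|$ is nonincreasing in $j$, and for every $i\ge1$,
\[
\|w_{i+1}\|\le\Big(\sum_H\frac{\|w_1\1_H\|^2}{(1+n\lambda_H)^{2i}}\Big)^{1/2}+i\eta\|w_0\|,\qquad
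\eta^2=C\Big(\frac{L^2}n+(n^{d/2}\sigma)^{-2/(d-2)}\Big).
\]
\end{lemma}

\begin{proof}
Write $w=w_{j+1}$ and $S=\{g>n\sigma\}$. By \eqref{gn}, $w$ is supported in $S\cap D$. By \eqref{level}, $|S|\le L+C(n\sigma)^{-1/\theta}$. We have
\begin{equation}\label{sub}
w+n(I-P_\omega)w\le w_j\quad\text{on }V.
\end{equation}
This follows from the resolvent equation where $w>0$, and is obvious where $w=0$. Taking the scalar product with $w$ gives $\|w\|\le\|w_j\|$ and $\EE(w)\le\|w_j\|^2/n$.

Let $\tau=\inf\{k\ge0:X_k\in\CC\}$ and $\varphi(z)=E^\omega_zw(X_\tau)$. We first show that
\begin{equation}\label{harm}
\|\varphi\1_S\|\le\eta\|w_j\|.
\end{equation}
By Jensen's inequality, $\|\varphi\1_S\|^2\le\sum_y\mu(y)w(y)^2$, where
\[
\mu(y)=\sum_{z\in S}\pi(z)P^\omega_z(X_\tau=y).
\]
For $y\in\CC\cap D$, the strong Markov property, \eqref{occ} and \eqref{gC} give
\[
\sum_{y'}g(y,y')\mu(y')=\sum_{z\in S}g(y,z)\pi(z)\le C(L^2+|S|^{2/d})\le n\eta^2.
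\]
For finitely supported $\nu$, the Cauchy--Schwarz inequality for $\EE$ gives
\[
\Big(\sum_y\nu(y)w(y)\Big)^2\le\EE(w)\sum_{y,y'}\nu(y)\nu(y')g(y,y').
\]
Take $\nu=\mu w$, which is supported in $\CC\cap D$, and use $2w(y)w(y')\le w(y)^2+w(y')^2$. The double sum is then at most $n\eta^2\sum\mu w^2$. Hence $\sum\mu w^2\le n\eta^2\EE(w)$, which proves \eqref{harm}.

Next fix a hole $H$ and let $\psi=(w-\varphi)_+\1_H$. The function $\varphi$ is nonnegative, harmonic on $H$, and equal to $w$ on $\CC$. So \eqref{sub} implies $\psi+n(I-P_\omega)\psi\le w_j$ wherever $\psi>0$. Taking the scalar product with $\psi$ gives $(1+n\lambda_H)\|\psi\|\le\|w_j\1_H\|$. Since $w\le\psi+\varphi\1_S$ on $H$, we obtain
\[
\|w_{j+1}\1_H\|\le\frac{\|w_j\1_H\|}{1+n\lambda_H}+\|\varphi\1_{S\cap H}\|,\qquad
\|w_{j+1}\1_\CC\|=\|\varphi\1_{S\cap\CC}\|.
\]
Regard this as an inequality between vectors indexed by $\CC$ and the holes. By \eqref{harm}, the error vector has Euclidean norm at most $\eta\|w_0\|$. Iterating over $j=1,\dots,i$ proves the lemma.
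\end{proof}

We apply this first to the return probability.

\begin{proposition}\label{upper}
Assume $(\mathrm I_d)$ and \eqref{beta}.
\begin{enumerate}
\item Let $4<d<\infty$. There are nonnegative random variables $\Xi_k$, which are tight and a.s.\ $O((\log k)^6)$, such that a.s., for all large $k$,
\[
P^{2k}_\omega(o,o)\le C(\omega)k^{-d/2}+\Xi_k\,k^{-2-2\beta\theta}.
\]
If $G$ is nonamenable, this holds with $1$ in place of $\theta$.
\item If $d=4$ and $\beta>0$, then a.s.\ $P^{2k}_\omega(o,o)=O(k^{-2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $m>d+\beta$ and $N=2^J$. Define averages by $v_0=u_0$ and $v_j=T_{2^j}^{m+1}v_{j-1}$ for $1\le j\le J$. Then $\pi(o)\|v_J\|^2$ is the mean of $P_D^{\zeta+\zeta'}(o,o)$, where $\zeta,\zeta'$ are i.i.d.\ nonnegative integers with mean at most $2(m+1)N$. Their sum is even with probability at least $1/2$, and exceeds $16(m+1)N$ with probability at most $1/4$. By monotonicity and Lemma \ref{avoid}, for large $N$,
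\begin{equation}\label{tov}
P^{2k}_\omega(o,o)\le4\Delta\|v_J\|^2+N^{-d}\qquad\text{for }8(m+1)N\le k<16(m+1)N.
\end{equation}

Let $n=2^j$ with $J/2<j\le J$, and let $\sigma=C_1n^{-d/2}$. Choose the constant $C_1\ge1$ so that $m\eta\le2^{-m}$ for all these $n$ once $N$ is large. We have $\|v_j\wedge\sigma\|^2\le\sigma$. Lemma \ref{step} with $i=m$ and \eqref{gn} therefore give
\[
\|v_j\|\le Cn^{-d/4}+\frac{Y_n}n+2^{-m}\|v_{j-1}\|,\qquad
Y_n^2=\sum_H\frac{\|g\1_{H\cap\{g>n^{1-d/2}\}}\|^2}{(1+n\lambda_H)^{2m}}.
\]
Iterating, and using $\|v_j\|\le\|u_0\|$ at the first step, we get
\begin{equation}\label{iter}
\|v_J\|\le C(\omega)N^{-d/4}+\sum_{j=1}^J2^{-m(J-j)}\,2^{-j}\,Y_{2^j}.
\end{equation}
The hole containing $o$, if there is one, contributes at most $C(\omega)n^{-m}$ to $Y_n$. This is absorbed in the first term of \eqref{iter}, so we omit that hole from $Y_n$.

(1) Group the holes by the least $i\ge0$ with $s_H\le2^i/n$. By Lemma \ref{gap},
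\[
Y_n\le C\sum_{i\ge0}2^{-im}Z_2(2^i/n).
\]
Since $2>1/\theta$, Lemma \ref{count} and the subadditivity of the square root give $\E\sqrt{Y_n}\le Cn^{-\beta\theta/2}$. In the same way, the sum in \eqref{iter} equals $N^{-1-\beta\theta}W_J$ with $\sup_J\E\sqrt{W_J}<\infty$. So $(W_J)$ is tight, and a.s.\ $W_J\le J^3$ for large $J$. The claim follows from \eqref{tov}, with $\Xi_k=CW_J^2$. If $G$ is nonamenable, use Lemma \ref{count} under $(\mathrm I_\infty)$, where $\theta=1$, and leave the rest of the argument unchanged.

(2) Here $\theta=1/2$; take $p=2+\beta/8$. On $\{g>1/n\}$ we have $g^2\le n^{p-2}g^p$. Separating the holes with $s_H\le n^{-1/2}$ from the others, and using Lemma \ref{gap}, we find
\[
Y_n^2\le Cn^{\beta/8}\big(Z_p(n^{-1/2})^p+n^{-m}Z_p(1)^p\big).
\]
By Lemma \ref{count}, a.s.\ $Z_p(1)<\infty$ and $Z_p(n^{-1/2})\le n^{-\beta/8}$ for large $n$. Thus $(Y_n)$ is a.s.\ bounded, and \eqref{iter} gives $\|v_J\|\le C(\omega)/N$.
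\end{proof}

For the largest transition probability, we choose the level $\sigma$ above the contribution of the deep holes.

\begin{proposition}\label{uppersup}
Assume $(\mathrm I_d)$ with $2<d<\infty$, and \eqref{beta}. Then a.s.
\[
\sup_xP^n_\omega(o,x)\le n^{-\min\{d/2,\,1+\beta\theta\}+o(1)}.
\]
\end{proposition}

\begin{proof}
Take $N=n$, fix $\eps\in(0,1)$ and $p>1/\theta$, and put
\[
\sigma=n^{-d/2+\eps}+n^{-1}Z_p(n^{-1+\eps}).
\]
For large $n$, no hole with $s_H\le n^{-1+\eps}$ contains $o$. By \eqref{gn}, the function $w_1$ of Lemma \ref{step} then vanishes on all such holes. Every other hole that meets $D$ has $n\lambda_H\ge cn^\eps/L^2$, by Lemma \ref{gap}. Lemma \ref{step} with $i=1$ therefore gives $\|w_2\|\le n^{-c}\|w_0\|$ for every average $v$, where $c=c(\eps)>0$.

Iterating, we find a fixed $J$ such that $\|(T_n^Ju_0-\sigma)_+\|\le n^{-d}$ for large $n$. Hence $\pi(x)T_n^Ju_0(x)\le C\sigma$ for all $x$. The coefficient of $P_D^k$ in $T_n^J$ is at least $c/n$ for $n\le k\le2n$. Writing $\alpha_k=P_D^k(o,x)$, we obtain
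\begin{equation}\label{timeav}
\sum_{k=n}^{2n}\alpha_k\le Cn\sigma,\qquad\text{uniformly in }x.
\end{equation}

It remains to remove the average over time. By the spectral theorem, $\alpha_k=\int_{-1}^1\lambda^k\,d\nu(\lambda)$, where $\nu$ has total variation at most $(\Delta/\pi(o))^{1/2}$. Fix an integer $l>d/\eps$. For even $r\in[2,n^{1-\eps}]$ and $|\lambda|\le1$,
\[
|\lambda^n(1-\lambda^r)^l|\le(lr/n)^l\le Cn^{-d}.
\]
Expanding $(1-\lambda^r)^l$ and integrating gives
\[
\alpha_n\le2^l\sum_{i=1}^l\alpha_{n+ir}+C(\omega)n^{-d}.
\]
Average over $r$, and use $\alpha_k\ge0$ and \eqref{timeav}. We get $\alpha_n\le Cn^\eps\sigma+C(\omega)n^{-d}$. Now bound $\sigma$ by Lemma \ref{count}, remove the killing by Lemma \ref{avoid}, and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}(2)]
It suffices to consider a repetitive graph of dimension $d\in(2,\infty]$.

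For finite $d$, the upper bounds in \eqref{ret} and \eqref{sup} follow from Propositions \ref{upper}(1) and \ref{uppersup}, with Theorem \ref{th3}(1) replacing the former when $d\le4$. Here we let $\beta\uparrow\kappa\gamma$, or take $\beta=0$ if $\gamma=0$. If $G$ has dimension $\infty$, we apply these propositions for every finite $d>4$ and let $d\to\infty$.

When the minimum in \eqref{ret} or \eqref{sup} equals $d/2<\infty$, the matching lower bound holds for all $n$ by Lemma \ref{standard}. When it is smaller than $d/2$, we have $1+\kappa\gamma\theta<d/2$, and the lower bound follows from Proposition \ref{lower} and \eqref{square}. When it is infinite, no lower bound is needed. This gives the conclusions of Theorem \ref{th1}, including the existence of the limits.

In Theorem \ref{th2}(1), the lower bound is Lemma \ref{standard}. The upper bound is Theorem \ref{th3}(1) for $d<4$. For $d=4$ the hypothesis says that $\gamma>0$, and we use Proposition \ref{upper}(2). For $d>4$ we use Proposition \ref{upper}(1), with $\beta<\kappa\gamma$ chosen so that $2+2\beta\theta>d/2$.

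In Theorem \ref{th2}(2), tightness follows from Proposition \ref{upper}(1) with $\beta=\kappa\gamma$. In the nonamenable case we apply it with a finite $d>4+4\kappa\gamma$ and with $1$ in place of $\theta$. The reciprocals are tight by the last claim of Proposition \ref{lower} and \eqref{square}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} M. T. Barlow, Random walks on supercritical percolation clusters, \emph{Ann. Probab.} \textbf{32} (2004), 3024--3084.

\bibitem{BBHK} N. Berger, M. Biskup, C. E. Hoffman and G. Kozma, Anomalous heat-kernel decay for random walk among bounded random conductances, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{44} (2008), 374--392.

\bibitem{BiBo} M. Biskup and O. Boukhadra, Subdiffusive heat-kernel decay in four-dimensional i.i.d.\ random conductance models, \emph{J. Lond. Math. Soc.} \textbf{86} (2012), 455--481.

\bibitem{BLRV} M. Biskup, O. Louidor, A. Rozinov and A. Vandenberg-Rodes, Trapping in the random conductance model, \emph{J. Stat. Phys.} \textbf{150} (2013), 66--87.

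\bibitem{B1} O. Boukhadra, Heat-kernel estimates for random walk among random conductances with heavy tail, \emph{Stochastic Process. Appl.} \textbf{120} (2010), 182--194; arXiv:0812.2669.

\bibitem{B2} O. Boukhadra, Standard spectral dimension for the polynomial lower tail random conductances model, \emph{Electron. J. Probab.} \textbf{15} (2010), 2069--2086.

\bibitem{B3} O. Boukhadra, On heat kernel decay for the random conductance model, \emph{Statist. Probab. Lett.} \textbf{133} (2018); arXiv:1710.00168.

\bibitem{B4} O. Boukhadra, Anomalous heat kernel for random walks in random environments of conductances, arXiv:1603.06323.

\bibitem{BKM} O. Boukhadra, T. Kumagai and P. Mathieu, Harnack inequalities and local central limit theorem for the polynomial lower tail random conductance model, \emph{J. Math. Soc. Japan} \textbf{67} (2015), 1413--1448.

\bibitem{CP} D. Chen and Y. Peres, Anchored expansion, percolation and speed, with an appendix by G. Pete, \emph{Ann. Probab.} \textbf{32} (2004), 2978--2995.

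\bibitem{Del} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoamericana} \textbf{15} (1999), 181--232.

\bibitem{DR} T. Delmotte and C. Rau, Exit time for anchored expansion, arXiv:0903.3892.

\bibitem{DLRSV} S. Diskin, L. Lichev, R. R. Radhakrishnan, B. Sudakov and L. Verhoeven, Anchored isoperimetry in percolation, arXiv:2610.38941.

\bibitem{EST} P. Easo, F. Severo and V. Tassion, Counting minimal cutsets and $p_c<1$, \emph{Forum Math. Pi} \textbf{13} (2025).

\bibitem{FM} L. R. G. Fontes and P. Mathieu, On symmetric random walks with random conductances on $\Z^d$, \emph{Probab. Theory Related Fields} \textbf{134} (2006), 565--602.

\bibitem{LMS} R. Lyons, B. J. Morris and O. Schramm, Ends in uniform spanning forests, \emph{Electron. J. Probab.} \textbf{13} (2008), 1702--1725.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

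\bibitem{MR} P. Mathieu and E. Remy, Isoperimetry and heat kernel decay on percolation clusters, \emph{Ann. Probab.} \textbf{32} (2004), 100--128.

\bibitem{TT} R. Tessera and M. C. H. Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, \emph{Combinatorica} \textbf{41} (2021), 263--298.

\end{thebibliography}

\end{document}
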